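\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\DD}{\mathbb D}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\se}{\mathsf e}
\DeclareMathOperator{\Ran}{Ran}

\title[The Breit--Pauli expansion for many electrons]
{The Breit--Pauli Expansion for Relativistic Many-Electron Atoms and Molecules}
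\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Breit--Pauli Hamiltonian gives the first relativistic
correction to the discrete energy levels of an atom or molecule with any number
of electrons, and we compute the next term. Let $H_c$ be a no-pair
Dirac--Coulomb or Dirac--Coulomb--Breit Hamiltonian with point nuclei, in the
free picture, the Furry picture, or a screened picture. As the speed of light
$c$ tends to infinity, the eigenvalues of $H_c$ near a discrete Schr\"odinger
eigenvalue $E$ satisfy
\[
 E_k(c)=E+\lambda_k\bigl(c^{-2}\fb+c^{-3}\fc\bigr)+O(c^{-4+\eps})
 \qquad\text{for every }\eps>0 .
\]
Here $\fb$ is the Breit--Pauli form and $\fc$ is an explicit contact form on the
eigenspace of $E$. In the Furry picture with Coulomb interaction,
\[
 \fc=-\Bigl(\frac53+\frac\pi2\Bigr)\sum_{i<j}\delta(x_i-x_j),
\]
as Sucher predicted for helium. For the helium ground state this term is not
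zero. The Breit--Pauli error is then exactly of order $c^{-3}$, and the energy
has no expansion in powers of $c^{-2}$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider $N\geq1$ electrons and $L\geq1$ nuclei with charges $Z_\nu>0$, clamped
at distinct points $R_\nu\in\R^3$. In Hartree units the nonrelativistic
Hamiltonian is
\begin{equation}\label{eq:H}
 H=\frac12\sum_{j=1}^N|p_j|^2+V,\qquad
 V=-\sum_{j=1}^N\sum_{\nu=1}^L\frac{Z_\nu}{|x_j-R_\nu|}
   +\sum_{i<j}\frac1{|x_i-x_j|},
\end{equation}
where $p_j=-i\nabla_{x_j}$. It acts on $\cH=\bigwedge^NL^2(\R^3;\C^2)$ with
domain $\cH\cap H^2$. We fix an eigenvalue
$E<\inf\sigma_{\rm ess}(H)\leq0$ and write $\cE=\ker(H-E)$ and $m=\dim\cE$.

The fine structure of the level $E$ is traditionally computed by diagonalizing
the Breit--Pauli Hamiltonian on $\cE$ and multiplying by $c^{-2}$
\cite{Breit,BS}. This rule comes from a formal Taylor expansion in $1/c$, and
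regular perturbation theory does not justify it. The correction contains
$-|p_j|^4/8$ and delta functions, so it is not relatively bounded. The next
formal term contains the expectation of $|p_j|^6$, which is infinite for a wave
function with a Coulomb cusp.

For one electron the rule is a theorem. Gesztesy, Grosse, and Thaller \cite{GGT}
obtained it from the analyticity of Dirac eigenvalues in $c^{-2}$; see also
\cite[Chapter~6]{Thaller}. For several electrons, Brown and Ravenhall \cite{BR}
argued that the interaction dissolves the bound states of the sum of Dirac
operators. One therefore restricts each electron to positive energies
\cite{BR,Sucher80}. The resulting \emph{no-pair} Hamiltonians are the standard
model of relativistic quantum chemistry. Their stability and spectra are studied
in \cite{EPS,Morozov,MS}, and their perturbative block diagonalization in
\cite{HuberSt}. For the Dirac--Fock approximation, which has no
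electron--electron cusp, the nonrelativistic limit is due to Esteban and S\'er\'e
\cite{ES} and the leading correction was studied by Meng \cite{Meng}.

We know of no proof, for any $N\geq2$, that the Breit--Pauli rule gives the fine
structure of a relativistic many-electron Hamiltonian with Coulomb
singularities. This paper gives one for the no-pair Hamiltonians and identifies
the leading error of the rule.

\subsection{No-pair Hamiltonians}

Let $D_0=c\,\alpha\cdot p+c^2\beta$ be the free Dirac operator on
$L^2(\R^3;\C^4)$ in the standard representation. A \emph{picture} is the choice
of a reference potential
\begin{equation}\label{eq:picture}
 v_*(x)=-\sum_{\nu=1}^L\frac{Z_\nu^*}{|x-R_\nu|}+v_0(x),\qquad
 Z_\nu^*\in\R,\quad v_0\in W^{2,\infty}(\R^3;\R),
\end{equation}
independent of $c$. The free, or Brown--Ravenhall, picture is $v_*=0$. The Furry
picture is $Z_\nu^*=Z_\nu$, $v_0=0$. A nonzero $v_0$ describes screening. For
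large $c$, Hardy's inequality shows that $D=D_0+v_*$ is self-adjoint on $H^1$
and invertible. Put
\[
 \Lambda=\mathbf 1_{(0,\infty)}(D),\qquad \Pi=\Lambda^{\otimes N}.
\]
With $n_{ij}=(x_i-x_j)/|x_i-x_j|$ and a fixed $g\in\R$, set
\[
 \cV=V-g\sum_{i<j}
 \frac{\alpha_i\cdot\alpha_j+(\alpha_i\cdot n_{ij})(\alpha_j\cdot n_{ij})}
      {2|x_i-x_j|},
 \qquad
 \DD=\sum_{j=1}^N(D_{0,j}-c^2)+\cV .
\]
The values $g=0$ and $g=1$ give the Coulomb and the Coulomb--Breit interaction.
The no-pair Hamiltonian $H_c$ is the operator associated with the form
$\ip{\Phi,\DD\Phi}$ on the antisymmetric functions in $\Ran\Pi\cap H^{1/2}$.

Write $\ip\kappa=(1+|\kappa|^2)^{1/2}$. The positive spectral subspace of $D_0$
is the range of the isometry $u(p/c)$, where
\[
 u(\kappa)=\frac1{\sqrt{2\ip\kappa(\ip\kappa+1)}}
 \begin{pmatrix}(\ip\kappa+1)I_2\\ \sigma\cdot\kappa\end{pmatrix},
 \qquad\kappa\in\R^3 .
\]
For $\kappa\in\R^{3N}$ let $U(\kappa)=u(\kappa_1)\otimes\dots\otimes u(\kappa_N)$,
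and let $U_n(\kappa)$ be its homogeneous Taylor term of degree $n$ at the
origin. The \emph{Breit--Pauli form} is defined on $H^2$ by
\begin{equation}\label{eq:BP}
 \fb(\psi)=-\frac18\sum_{j=1}^N\bigl\||p_j|^2\psi\bigr\|^2
 +\ip{U_1(p)\psi,\cV U_1(p)\psi}
 +2\operatorname{Re}\ip{U_2(p)\psi,\cV U_0\psi}.
\end{equation}
For smooth $\psi$, integration by parts turns \eqref{eq:BP} into the expectation
of the familiar operator
\[
 \sum_j\Bigl(-\frac18|p_j|^4+\frac18\Delta_jV
 +\frac14\sigma_j\cdot(\nabla_jV\times p_j)\Bigr)
\]
plus $g$ times the orbit--orbit, spin--other-orbit, and spin--spin terms
\cite[\S39]{BS}, \cite[\S83]{BLP}. We use only the expression \eqref{eq:BP}.

Let $\tau_{ij}\psi$ and $\tau_{i\nu}\psi$ be the traces of $\psi$ on
$\{x_i=x_j\}$ and $\{x_i=R_\nu\}$, regarded as functions of $(x_l)_{l\ne i}$.
Their squared $L^2$ norms are the expectations of $\delta(x_i-x_j)$ and
$\delta(x_i-R_\nu)$. The \emph{contact form} is
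\begin{equation}\label{eq:contact}
 \fc(\psi)=\gamma_g\sum_{i<j}\|\tau_{ij}\psi\|^2
 -\frac43\sum_{i=1}^N\sum_{\nu=1}^L(Z_\nu-Z_\nu^*)^2\|\tau_{i\nu}\psi\|^2,
\end{equation}
where
\begin{equation}\label{eq:gamma}
 \gamma_g=-\Bigl(\frac53+\frac\pi2\Bigr)+(4+2\pi)g+(4-2\pi)g^2 .
\end{equation}

\subsection{Main results}

For a Hermitian form $\mathfrak a$ on $\cE$, let
$\lambda_1(\mathfrak a)\leq\dots\leq\lambda_m(\mathfrak a)$ be its eigenvalues.

\begin{theorem}[Main results]\label{thm:main}
Fix a picture \eqref{eq:picture}, and let $I$ be a compact neighborhood of $E$
which is an interval and contains no other point of $\sigma(H)$.
\begin{enumerate}
\item For all large $c$, the form defining $H_c$ is closed and bounded below.
The spectrum of $H_c$ in $I$ consists of exactly $m$ eigenvalues
$E_1(c)\leq\dots\leq E_m(c)$, counted with multiplicity.
\item For $1\leq k\leq m$,
\[
 E_k(c)=E+c^{-2}\lambda_k(\fb)+O(c^{-3}).
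\]
\item For $1\leq k\leq m$ and every $\eps>0$,
\begin{equation}\label{eq:main}
 E_k(c)=E+\lambda_k\bigl(c^{-2}\fb+c^{-3}\fc\bigr)+O(c^{-4+\eps}).
\end{equation}
\item Let $N=2$, $L=1$, $Z_1>1$, and $g\in\{0,1\}$. Let $E$ be the ground state
energy of $H$, with normalized ground state $\psi$. In the Furry picture,
\[
 \lim_{c\to\infty}c^3\bigl(E_1(c)-E-c^{-2}\fb(\psi)\bigr)
 =\gamma_g\|\tau_{12}\psi\|^2\neq0 .
\]
\end{enumerate}
\end{theorem}

Part~(ii) is the Breit--Pauli rule. It holds for degenerate multiplets and does
not depend on the picture. Part~(iii) shows that the picture first matters at
order $c^{-3}$, and then only through the charges $Z_\nu^*$. Part~(iv) shows that
the error in Part~(ii) cannot be improved. It also shows that the analyticity in
$c^{-2}$ behind the one-electron theory fails as soon as there are two electrons.

The first two coefficients in \eqref{eq:gamma} are known from formal
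calculations. They go back to Sucher's work on helium \cite{Sucher58}, and they
were compared with high-precision variational computations by Jeszenszki, Ferenc,
and M\'atyus \cite{JFM,FJM}. For one electron, the free picture was compared with
the Dirac equation by Hardekopf and Sucher \cite{HS}, and odd powers of $1/c$ for
the square-root Hamiltonian were found by Le Yaouanc, Oliver, and Raynal
\cite{LOR}. The contribution of Theorem~\ref{thm:main} is a proof with a
remainder estimate, for all $N$ and all nuclear configurations.

The method is adapted from the work of Ming and Yu \cite{MY} on Barron
regularity, which continues that of Yserentant \cite{Ys}. Ming and Yu treat each
Coulomb singularity as a multiplier in a few active variables, uniformly in the
spectator frequencies \cite[Lemma~2.1]{MY}. They then freeze the wave function at
a coalescence to extract the exact residue of a divergent norm \cite[\S6]{MY}.
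We use both devices in Fourier $L^2$, with the wave function frozen along entire
two-particle collision sets. The frozen Fourier tails make $\|\psi\|_{H^s}$
diverge as $s\uparrow5/2$. Read at frequency $c$, they produce the term
$c^{-3}\fc$.

Section~\ref{sec:lowrank} proves the low-rank estimates and the contact formula.
Section~\ref{sec:reduction} proves Part~(i) and reduces the expansion to the
construction of trial states. These are built for the free picture in
\S~\ref{sec:free} and for all other pictures in \S~\ref{sec:general}.
Part~(iv) is proved in \S~\ref{sec:sharp}.

\section{Low-rank Coulomb estimates}\label{sec:lowrank}

From now on $0<\eps\leq1/4$ is fixed, $c$ is large, and $\psi$ is a unit vector
in $\cE$. We write $\|\cdot\|_s$ for the norm of $H^s(\R^{3N})$ with values in
any spinor space, and $\|\cdot\|=\|\cdot\|_0$. The Fourier transform is unitary.
Constants in $\lesssim$ and $O(\cdot)$ do not depend on $c$ or $\psi$.

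\subsection{Active and spectator frequencies}

Each singular term of $\cV$ carries a label $a$. For a nuclear label $a=(i,\nu)$
put $y_a=x_i-R_\nu$, $q_a=-Z_\nu$, and $\se_a=e_i\in\R^N$. For an electronic
label $a=(i,j)$, $i<j$, put $y_a=x_i-x_j$, $q_a=1$, and $\se_a=e_i-e_j$. Then
$\cV=\sum_aq_aw_a(y_a)$, and $\widetilde w_a(k)=\int e^{-ik\cdot y}w_a(y)\dd y$
is given in the two cases by
\begin{equation}\label{eq:wtilde}
 \widetilde w_{i\nu}(k)=\frac{4\pi}{|k|^2},\qquad
 \widetilde w_{ij}(k)=\frac{4\pi}{|k|^2}
 \bigl(1-g\,\alpha_i^\perp\cdot\alpha_j^\perp\bigr).
\end{equation}
Here $\alpha^\perp$ is the component of $\alpha$ orthogonal to $k$.

For a fixed label we use the coordinates $y_a$ and $(x_l)_{l\neq i}$, whose
Jacobian is one, and call the dual variables $k\in\R^3$ and $\eta\in\R^{3N-3}$.
If $\eta$ is viewed as a vector of $\R^{3N}$ with $i$th block zero, the frequency
dual to $x$ is
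\[
 \xi=\se_a\otimes k+\eta .
\]
Multiplication by $w_a(y_a)$ becomes convolution in $k$ alone, with kernel
$(2\pi)^{-3}\widetilde w_a$. Distinct vectors $\se_a$ are not parallel. We can
therefore fix $A\geq1$ so large that the sets
\[
 \Gamma_a=\{\xi:|k|>A\ip\eta\}
\]
satisfy $\Gamma_a\cap\Gamma_b=\varnothing$ whenever $\se_a\neq\se_b$.

The first lemma is a fibered form of the Hardy--Kato inequalities.

\begin{lemma}[Low-rank multiplier estimate]\label{lem:mult}
For $-1/2<t<3/2$, multiplication by $w_a(y_a)$ is bounded from $H^t$ to
$H^{t-1}$.
\end{lemma}

\begin{proof}
Fix $\eta$ and put $\mu=A\ip\eta$, so that $\ip\xi\asymp\mu\ip{k/\mu}$. Since
$\widetilde w_a$ is homogeneous of degree $-2$, the substitution $k\mapsto\mu k$
removes $\mu$ from the estimate. It remains to bound the kernel
$\ip k^{t-1}|k-k'|^{-2}\ip{k'}^{-t}$ on $L^2(\R^3)$. We have
\[
 \int_{\R^3}|k-k'|^{-2}\ip{k'}^{-r}\dd k'\lesssim\ip k^{1-r},\qquad1<r<3 .
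\]
With $r=t+3/2$ and $r=5/2-t$, this is Schur's test for the weight
$\ip k^{-3/2}$. Integration in $\eta$ finishes the proof.
\end{proof}

Put $G=\frac12|p|^2-E$, so that $G\asymp\ip p^2$, and $F_a=w_a(y_a)U_0\psi$. The
equation $G\psi=-V\psi$ and Lemma~\ref{lem:mult} give the known bounds
\begin{equation}\label{eq:reg}
 \|\psi\|_{5/2-\eps}+\|F_a\|_{1/2-\eps}+\|\tau_a\psi\|_{H^{1-\eps}}\lesssim1 .
\end{equation}
The last one follows from the trace theorem in codimension three.

\subsection{Freezing at a collision set}

On $\Gamma_a$ the active frequency dominates, and $F_a$ sees only the trace of
$\psi$. Define $F_a^0$, in the variables $(k,\eta)$, by
\[
 \widehat{F_a^0}(k,\eta)=(2\pi)^{-3/2}\,\mathbf 1_{\Gamma_a}\,
 \widetilde w_a(k)U_0\,\widehat{\tau_a\psi}(\eta).
\]

\begin{lemma}[Freezing gains one derivative]\label{lem:freeze}
We have $\|F_a-F_a^0\|_{3/2-\eps}\lesssim1$.
\end{lemma}

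\begin{proof}
Since $\widehat{\tau_a\psi}(\eta)=(2\pi)^{-3/2}\int\widehat\psi(k',\eta)\dd k'$,
\[
 (\widehat{F_a}-\widehat{F_a^0})(k,\eta)=(2\pi)^{-3}\int_{\R^3}
 \bigl[\widetilde w_a(k-k')-\mathbf 1_{|k|>\mu}\widetilde w_a(k)\bigr]
 U_0\widehat\psi(k',\eta)\dd k',
\]
where $\mu=A\ip\eta$. We show that this operator maps $H^s$ to $H^{s-1}$ for
$s=5/2-\eps$. By the scaling used in Lemma~\ref{lem:mult} we may take $\mu=1$.

If $|k|>\max\{1,2|k'|\}$, the mean value theorem bounds the bracket by
$C\ip{k'}\ip k^{-3}$. Otherwise $\ip k\leq2\ip{k'}$, and the bracket is at most
$C(|k-k'|^{-2}+\ip k^{-2})$. After multiplication by $\ip k^{s-1}\ip{k'}^{-s}$,
the kernel is bounded by a constant times
\[
 \ip k^{s-4}\ip{k'}^{1-s}\mathbf 1_{\ip{k'}\leq\ip k}
 +|k-k'|^{-2}\ip{k'}^{-1}
 +\ip k^{s-3}\ip{k'}^{-s}\mathbf 1_{\ip k\leq2\ip{k'}} .
\]
Schur's test with the weight $\ip k^{-3/2}$ applies to the first term because
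$s<5/2$, and to the third because $s>3/2$. The second term is the case $t=1$ of
Lemma~\ref{lem:mult}.
\end{proof}

\subsection{The contact formula}

Call a matrix function $M$ on $\R^{3N}$ \emph{admissible} if it is Lipschitz and
\begin{equation}\label{eq:adm}
 |M(\kappa)|\lesssim\min\{|\kappa|^2,1\},\qquad
 |\nabla M(\kappa)|\lesssim\min\{|\kappa|,1\}.
\end{equation}
Then $|M(\kappa)|\lesssim|\kappa|^{2-2\eps}$, and hence
\begin{equation}\label{eq:regular-pairing}
 |\ip{f,M(p/c)f'}|+|\ip{f',M(p/c)f}|
 \lesssim c^{-2+2\eps}\|f\|_{3/2-\eps}\|f'\|_{1/2-\eps}.
\end{equation}

\begin{proposition}[Contact formula]\label{prop:contact}
If $M$ is admissible, then for all labels $a,b$,
\[
 \ip{F_a,M(p/c)F_b}
 =\frac{\delta_{ab}}c\,\ip{\tau_a\psi,M_a\tau_a\psi}+O(c^{-2+2\eps}),
\]
where $M_a$ is the constant spin matrix
\begin{equation}\label{eq:Ma}
 M_a=(2\pi)^{-3}\int_{\R^3}
 U_0^*\,\widetilde w_a(k)M(\se_a\otimes k)\widetilde w_a(k)\,U_0\dd k .
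\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Freezing.}
By \eqref{eq:reg}, \eqref{eq:regular-pairing}, and Lemma~\ref{lem:freeze}, we may
replace $F_a,F_b$ by $F_a^0,F_b^0$. If $\se_a\neq\se_b$, their Fourier supports
are disjoint. There remain the cases $a=b$, and $a=(i,\nu)$, $b=(i,\nu')$ with
$\nu\ne\nu'$. In both, the two labels have the same variables $(k,\eta)$, and the
pairing equals
\[
 (2\pi)^{-3}\iint_{\Gamma_a}e^{ik\cdot R}
 \bigl\langle\widetilde w_a(k)U_0\widehat{\tau_a\psi}(\eta),\,
 M(\xi/c)\,\widetilde w_a(k)U_0\widehat{\tau_b\psi}(\eta)\bigr\rangle\dd k\dd\eta .
\]
Here $R=0$ in the first case and $R=R_\nu-R_{\nu'}\neq0$ in the second.

\emph{Step 2. Removal of the spectator frequency.}
On $\Gamma_a$, \eqref{eq:adm} gives
\[
 |M(\xi/c)-M(\se_a\otimes k/c)|\lesssim\frac{|\eta|}c\min\Bigl\{\frac{|k|}c,1\Bigr\}.
\]
The integral of the right side against $|k|^{-4}$ over $|k|>1$ is
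$O(|\eta|c^{-2}\log c)$. After this replacement, extending the $k$ integral to
all of $\R^3$ costs at most
\[
 C\int_{|k|\leq A\ip\eta}|k|^{-4}\frac{|k|^2}{c^2}\dd k\lesssim c^{-2}\ip\eta .
\]
The traces belong to $H^{1/2}$ by \eqref{eq:reg}, so the total error is
$O(c^{-2}\log c)$.

\emph{Step 3. Scaling.}
If $R=0$, the substitution $k=c\kappa$ gives the stated main term. If $R\ne0$, it
gives a constant times $c^{-1}\int e^{ic\kappa\cdot R}n(\kappa)\dd\kappa$, applied
to the traces, where $n(\kappa)=|\kappa|^{-4}U_0^*M(\se_a\otimes\kappa)U_0$. By
\eqref{eq:adm},
\[
 |n(\kappa)|\lesssim\min\{|\kappa|^{-2},|\kappa|^{-4}\},\qquad
 |\nabla n(\kappa)|\lesssim\min\{|\kappa|^{-3},|\kappa|^{-4}\}.
\]
Thus $\|n(\cdot+h)-n\|_{L^1}\lesssim|h|\log(1/|h|)$ for $|h|\leq1/2$. The shift
$h=\pi R/(c|R|^2)$ reverses the sign of the exponential. The oscillatory integral
is therefore $O(c^{-1}\log c)$, as required.
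\end{proof}

\section{Spectral reduction}\label{sec:reduction}

This section collects the bounds for the spinor symbols and the spectral
projections. It then proves Theorem~\ref{thm:main}(i) and reduces
\eqref{eq:main} to a statement about trial states.

\subsection{Spinor symbols}

Call a spinor \emph{even} or \emph{odd} if it belongs to the eigenspace $+1$ or
$-1$ of $\beta_1\cdots\beta_N$. Each $w_a$ commutes with this matrix. The range
of $U_0$ is even, and $U_0^*\cV U_0=V$. Split $U=U_\ev+U_\od$ according to the
parity of the values. Since $u(-\kappa)=\beta u(\kappa)$, these are also the even
and odd parts of $U$ as a function of $\kappa$. Consequently
\begin{equation}\label{eq:symbols}
\begin{gathered}
 |U_\ev-U_0|\lesssim\min\{1,|\kappa|^2\},\qquad
 |U_\od|\lesssim\min\{1,|\kappa|\},\\
 |U_\od-U_1|\lesssim\min\{|\kappa|,|\kappa|^3\}.
\end{gathered}
\end{equation}
As operators, $U$, $U_\ev$, and $U_\od$ are always evaluated at $\kappa=p/c$. Put
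\[
 t(\kappa)=\sum_j(\ip{\kappa_j}-1),\qquad G_c=c^2t(p/c)-E .
\]
With $\kappa=\xi/c$, the symbols satisfy
\begin{equation}\label{eq:G}
 G_c\asymp1+\min\{|\xi|^2,c|\xi|\},\qquad
 0\leq\frac{G-G_c}{G_c}\lesssim\min\{|\kappa|,|\kappa|^2\}.
\end{equation}
The isometry $U$ identifies the free-picture Hamiltonian with the operator $h_c$
on $\cH$ given, in the sense of forms, by
\[
 h_c-E=G_c+U^*\cV U .
\]

\subsection{The positive-energy projections}

Let $\Lambda^\pm$ be the positive and negative spectral projections of $D_0$, and
put $K=\Lambda-\Lambda^+$. For $S\subset\{1,\dots,N\}$ define
\[
 \Pi_S=\prod_{j\in S}\Lambda_j^-\prod_{j\notin S}\Lambda_j^+,
 \qquad\text{so that}\qquad\Pi_\varnothing=UU^* .
\]

\begin{lemma}[Difference of projections]\label{lem:K}
Let $B$ be one of the operators $K_j$ or $\Pi-\Pi_\varnothing$. For
$|s|\leq1/2$ and $0\leq r\leq1$,
\[
 \|Bf\|_s\lesssim c^{-1}\|f\|_s,\qquad
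 \|Bf\|\lesssim c^{-1-r}\|f\|_r,\qquad
 \|Bf\|_{-1/2}\lesssim c^{-2}\|f\|_{1/2}.
\]
\end{lemma}

\begin{proof}
We first work with one electron. Put $\mathcal R_0=(D_0+i\zeta)^{-1}$ and
$\mathcal R=(D+i\zeta)^{-1}$ for $\zeta\in\R$. Hardy's inequality and
$|D_0|\geq c\ip p$ give $\|v_*\mathcal R_0\|\lesssim c^{-1}$. Hence
$\|v_*\mathcal Rf\|\leq2\|v_*\mathcal R_0f\|\lesssim\|\ip p\mathcal R_0f\|$. We
combine the standard formulas
\[
 K=-\frac1{2\pi}\int_\R\mathcal R_0v_*\mathcal R\dd\zeta,\qquad
 \int_\R\bigl\||D_0|^{1/2}\mathcal R_0f\bigr\|^2\dd\zeta=\pi\|f\|^2
\]
with the Cauchy--Schwarz inequality in $\zeta$. The result is
\[
 \bigl\||D_0|^{1/2}Kf\bigr\|\lesssim\bigl\|\ip p|D_0|^{-1/2}f\bigr\| .
\]
As $|D_0|\geq\max\{c^2,c\ip p\}$, the norm of $K$ is $O(c^{-1})$ on $H^{1/2}$ and
$O(c^{-2})$ from $H^1$ to $L^2$. Since $K$ is self-adjoint, duality and
interpolation show that its norm on $L^2$ is $O(c^{-1})$.

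The operator $K_j$ commutes with the momenta of the other electrons. It therefore
obeys the same three bounds on $\R^{3N}$. So does
\[
 \Pi-\Pi_\varnothing=\sum_j\Lambda_1\cdots\Lambda_{j-1}K_j
 \Lambda^+_{j+1}\cdots\Lambda^+_N .
\]
The remaining bounds follow from self-adjointness, duality, and interpolation.
\end{proof}

\subsection{Stability of the spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\emph{Step 1. The free picture.}
Lemma~\ref{lem:mult} gives $|\ip{Uf,\cV Uf}|\lesssim\|f\|_{1/2}^2$. By
\eqref{eq:G}, for each $\vartheta>0$ we have
$\ip\xi\leq\vartheta G_c+C_\vartheta$ once $c$ is large. Thus the form of $h_c$
is closed on $\cH\cap H^{1/2}$. Moreover, for a fixed large $C_0$,
\[
 \ip{f,(h_c+C_0)f}\asymp\ip{f,G_cf}\gtrsim\|f\|_{1/2}^2 .
\]
The symbols satisfy
\[
 G-G_c\lesssim c^{-1}G_c^{1/2}\ip\xi^2,\qquad
 |U-U_0|\lesssim c^{-1}\min\{|\xi|,G_c^{1/2}\}.
\]
Write $U^*\cV U-V=U^*\cV(U-U_0)+(U-U_0)^*\cV U_0$ and apply
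Lemma~\ref{lem:mult} with $t=1$. This gives
\[
 |\ip{f',(h_c-H)f}|\lesssim c^{-1}\|G_c^{1/2}f'\|\,\|f\|_2 .
\]
By the resolvent identity, $\|(h_c+C_0)^{-1}-(H+C_0)^{-1}\|\lesssim c^{-1}$.
Each min--max value of $h_c$ therefore converges to the corresponding one of $H$.

\emph{Step 2. A general picture.}
By Lemma~\ref{lem:K}, the map $\Phi\mapsto f=U^*\Phi$ is a bijection from the
form domain of $H_c$ onto $\cH\cap H^{1/2}$. The part
$\Phi^\perp=\Phi-Uf=(\Pi-\Pi_\varnothing)\Phi$ satisfies
\[
 \|\Phi^\perp\|_{1/2}\lesssim c^{-1}\|f\|_{1/2},\qquad
 \|\Phi^\perp\|\lesssim\min\{c^{-1}\|f\|,\,c^{-3/2}\|f\|_{1/2}\}.
\]
The free part of $\DD$ commutes with $\Pi_\varnothing$, and
$|D_0-c^2|\leq2c^2+c|p|$. Hence
\[
 |\ip{\Phi,\DD\Phi}-\ip{f,h_cf}|\lesssim c^{-1}\|f\|_{1/2}^2,\qquad
 \|\Phi\|^2=(1+O(c^{-2}))\|f\|^2 .
\]
It follows that the form of $H_c$ is closed and that, after $C_0$ is increased,
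\begin{equation}\label{eq:coercive}
 \|\Phi\|_{1/2}^2\lesssim\ip{\Phi,(H_c+C_0)\Phi}.
\end{equation}
The min--max values of $H_c$ also converge to those of $H$. Exactly $m$ of the
latter lie in $I$, and the others lie at a positive distance from $I$. This
proves Part~(i).
\end{proof}

The next lemma is a Kato--Temple estimate \cite{Kato} with a residual of negative
order.

\begin{lemma}[Trial states]\label{lem:ritz}
Let $J$ be a linear map from $\cE$ to the form domain of $H_c$. Suppose that, for
all unit vectors $\psi\in\cE$ and all $\Xi$ in that domain,
\begin{equation}\label{eq:ritz}
 \bigl|\|J\psi\|^2-1\bigr|\lesssim c^{-2+\eps},\qquad
 |\ip{\Xi,(H_c-E)J\psi}|\lesssim c^{-2+\eps}\|\Xi\|_{1/2}.
\end{equation}
Then $E_k(c)=E+\lambda_k(\mathfrak a)+O(c^{-4+2\eps})$, where
$\mathfrak a(\psi)=\ip{J\psi,(H_c-E)J\psi}$.
\end{lemma}

\begin{proof}
Put $r=c^{-2+\eps}$, and let $\mathsf P$ be the spectral projection of $H_c$ for
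$I$. By \eqref{eq:coercive},
\[
 \|(H_c+C_0)^{-1/2}(H_c-E)J\psi\|\lesssim r .
\]
On the range of $1-\mathsf P$ we have $|H_c-E|\asymp H_c+C_0$. Thus
$(1-\mathsf P)J\psi$ contributes $O(r^2)$ to both $\mathfrak a(\psi)$ and
$\|J\psi\|^2$. On the range of $\mathsf P$ we have
$\|(H_c-E)\mathsf PJ\psi\|\lesssim r$, so $\mathfrak a(\psi)=O(r)$. Hence
$\mathsf PJ$ is a bijection from $\cE$ onto $\Ran\mathsf P$, and the Rayleigh
quotient of $H_c-E$ at $\mathsf PJ\psi$ is $\mathfrak a(\psi)+O(r^2)$. The
min--max principle completes the proof.
\end{proof}

\section{The expansion in the free picture}\label{sec:free}

We obtain the trial state by one iteration of the eigenvalue equation with the
relativistic kinetic energy. An exact identity expresses its energy through a
Fourier multiplier applied to $\cV U_0\psi$. The Taylor expansion of this
multiplier gives $\fb$, and Proposition~\ref{prop:contact} evaluates the
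remainder.

\subsection{The trial state}

Put $F=\cV U_0\psi=\sum_aq_aF_a$. This function is even, and $U_0^*F=-G\psi$.
Define
\begin{equation}\label{eq:trial}
 \varphi=-G_c^{-1}U^*F,\qquad\chi=\varphi-\psi,\qquad X=U\varphi-U_0\psi .
\end{equation}
The map $\psi\mapsto\varphi$ is linear and preserves antisymmetry.

\begin{lemma}[Residual and energy]\label{lem:trial}
With $\rho=(h_c-E)\varphi$, we have
\begin{equation}\label{eq:trial-bounds}
 \|\chi\|_{1/2}+\|\rho\|_{-1/2}\lesssim c^{-2+\eps},\qquad
 \|X\|_{3/2-\eps}\lesssim c^{-1},
\end{equation}
and
\begin{equation}\label{eq:energy}
 \ip{\varphi,\rho}=\ip{\psi,G\psi}-\ip{\varphi,G_c\varphi}
 +c^{-2}\ip{U_1(p)\psi,\cV U_1(p)\psi}+O(c^{-4+2\eps}).
\end{equation}
\end{lemma}

\begin{proof}
Since $F$ is even,
\[
 \chi=G_c^{-1}(G-G_c)\psi-G_c^{-1}(U_\ev-U_0)^*F .
\]
By \eqref{eq:G}, the first multiplier is $O(|\kappa|^r)$ for $1\leq r\leq2$. The
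second is $O(c^{-2}\ip\kappa^{-1})$, hence $O(c^{-2+r}\ip\xi^{-r})$ for
$0\leq r\leq1$. Together with \eqref{eq:reg}, this gives
\[
 \|\chi\|_{1/2}\lesssim c^{-2+\eps},\qquad\|\chi\|_{3/2-\eps}\lesssim c^{-1}.
\]
The bound for $X=U\chi+(U-U_0)\psi$ follows. The even and odd parts of $X$ are
\[
 X_\ev=U_\ev\chi+(U_\ev-U_0)\psi,\qquad X_\od=c^{-1}U_1(p)\psi+X',
\]
where $X'=U_\od\chi+(U_\od-c^{-1}U_1(p))\psi$. By \eqref{eq:symbols} and
\eqref{eq:reg},
\begin{equation}\label{eq:X}
 \|X_\ev\|_{1/2}+\|X'\|_{1/2}\lesssim c^{-2+\eps},\qquad
 \|X'\|_{-1/2+\eps}\lesssim c^{-3+2\eps}.
\end{equation}
For the last bound we used $|U_\od|\lesssim|\kappa|^{1-\eps}$ and
$|U_\od-U_1|\lesssim|\kappa|^{3-2\eps}$.

The definition of $\varphi$ gives
$\rho=U^*\cV X=U_\ev^*\cV X_\ev+U_\od^*\cV X_\od$. By Lemma~\ref{lem:mult},
\[
 \|\rho\|_{-1/2}\lesssim\|X_\ev\|_{1/2}+c^{-1+\eps}\|X_\od\|_{3/2-\eps}
 \lesssim c^{-2+\eps}.
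\]

Next, $\ip{U\varphi,F}=-\ip{\varphi,G_c\varphi}$ and
$\ip{U_0\psi,F}=-\ip{\psi,G\psi}$. Expanding $\ip{X,\cV X}$, we find the exact
identity
\[
 \ip{\varphi,\rho}=\ip{\psi,G\psi}-\ip{\varphi,G_c\varphi}+\ip{X,\cV X}.
\]
The even and odd parts of $X$ do not interact. By \eqref{eq:X}, both
$\ip{X_\ev,\cV X_\ev}$ and $\ip{X',\cV X'}$ are $O(c^{-4+2\eps})$. The same holds
for $c^{-1}\ip{X',\cV U_1(p)\psi}$, because $\cV U_1(p)\psi$ is bounded in
$H^{1/2-\eps}$. This proves \eqref{eq:energy}.
\end{proof}

\subsection{Exact evaluation of the coefficients}

Let $\fc_0$ denote the form \eqref{eq:contact} with all $Z_\nu^*=0$.

\begin{proposition}\label{prop:free}
We have $\ip{\varphi,\rho}=c^{-2}\fb(\psi)+c^{-3}\fc_0(\psi)+O(c^{-4+2\eps})$.
\end{proposition}

\begin{proof}
\emph{Step 1. Subtraction of the Breit--Pauli term.}
Put
\[
 P=U_\ev U_\ev^*,\quad P_0=U_0U_0^*,\quad P_2=U_2U_0^*+U_0U_2^*,\quad
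 t_0=\tfrac12|\kappa|^2,\quad Q=\tfrac18\sum_j|\kappa_j|^4 .
\]
For $\lambda\geq0$ define
\begin{equation}\label{eq:Mlambda}
 M^\lambda(\kappa)=\frac{P_0}{t_0+\lambda}-\frac P{t+\lambda}
 +\frac{P_2}{t_0+\lambda}+\frac{QP_0}{(t_0+\lambda)^2}.
\end{equation}
Take $\lambda=-E/c^2$. Since $P_2$ and $Q$ are homogeneous,
\[
 \ip{\psi,G\psi}-\ip{\varphi,G_c\varphi}
 =c^{-2}\Bigl\langle F,\Bigl(M^\lambda(p/c)-\frac{P_2(p)}G
 -\frac{Q(p)P_0}{G^2}\Bigr)F\Bigr\rangle .
\]
As $G^{-1}U_0^*F=-\psi$, the last two multipliers contribute
$c^{-2}\bigl(2\operatorname{Re}\ip{U_2(p)\psi,F}-\ip{\psi,Q(p)\psi}\bigr)$. With
\eqref{eq:energy} and \eqref{eq:BP}, we obtain
\begin{equation}\label{eq:after-BP}
 \ip{\varphi,\rho}=c^{-2}\fb(\psi)+c^{-2}\ip{F,M^\lambda(p/c)F}+O(c^{-4+2\eps}).
\end{equation}

\emph{Step 2. The remaining symbol.}
We claim that $M^0$ is admissible and that $|M^\lambda-M^0|\lesssim\lambda$. For
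$|\kappa|\geq1$, each term in \eqref{eq:Mlambda} is bounded together with its
first derivatives in $\kappa$ and $\lambda$. For $|\kappa|\leq1$, put $d=t_0-t$
and rewrite \eqref{eq:Mlambda} as
\[
 M^\lambda=-\frac{P-P_0-P_2}{t_0+\lambda}
 -\frac{d\,(P-P_0)}{(t_0+\lambda)(t+\lambda)}
 +\frac{(Q-d)P_0}{(t_0+\lambda)^2}
 -\frac{d^2P_0}{(t_0+\lambda)^2(t+\lambda)} .
\]
The function $P$ is smooth and even, and $d=Q+O(|\kappa|^6)$. In each term, the
denominator has $n$ factors comparable to $|\kappa|^2+\lambda$, and the numerator
is smooth and vanishes to order $2n+2$. This proves the claim. We may therefore
replace $M^\lambda$ by $M^0$ in \eqref{eq:after-BP} at the cost $O(c^{-4})$.
Proposition~\ref{prop:contact} now gives
\begin{equation}\label{eq:contact-sum}
 \ip{\varphi,\rho}=c^{-2}\fb(\psi)
 +c^{-3}\sum_aq_a^2\ip{\tau_a\psi,M_a^0\tau_a\psi}+O(c^{-4+2\eps}).
\end{equation}

\emph{Step 3. Three radial integrals.}
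Write $r=|k|$ and $\omega=\ip r$. For a smooth even function $h$ of at most
linear growth, set
\[
 \mathcal L(h)=\int_0^\infty\frac{h(r)-h(0)-h''(0)r^2/2}{r^4}\dd r .
\]
The substitution $r=\sinh\theta$ gives
\begin{equation}\label{eq:radial}
 \int_0^\infty\frac{\dd r}{(\omega+1)^2}=\frac23,\qquad
 \int_0^\infty\frac{\dd r}{\omega(\omega+1)^2}=\frac13 .
\end{equation}
These integrals equal $-2\mathcal L(\omega)$ and
$\mathcal L(\omega-2+\omega^{-1})$, respectively. Also
$\mathcal L(\omega^{-2})=\int_0^\infty\omega^{-2}\dd r$. Hence
\begin{equation}\label{eq:L}
 \mathcal L(1)=0,\qquad\mathcal L(\omega)=-\frac13,\qquad
 \mathcal L(\omega^{-1})=\frac23,\qquad\mathcal L(\omega^{-2})=\frac\pi2 .
\end{equation}
The last two terms of $M^0$ are homogeneous of degree zero, and $M^0(0)=0$. Along
each ray, they therefore cancel the limit at the origin of the first two terms.
We use this observation for both kinds of label. The numerical factor in
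\eqref{eq:Ma}, after angular integration, is $(2\pi)^{-3}(4\pi)^3=8$.

\emph{Step 4. Nuclear collisions.}
At $\kappa=\se_a\otimes k$ we have $t_0=r^2/2$, $t=r^2/(\omega+1)$, and
$U_0^*PU_0=(\omega+1)/(2\omega)$. Thus
\[
 M_a^0=-4\,\mathcal L\Bigl(\frac{(\omega+1)^2}\omega\Bigr)
 =-4\Bigl(-\frac13+\frac23\Bigr)=-\frac43 .
\]

\emph{Step 5. Electronic collisions.}
Now $\kappa_i=k$ and $\kappa_j=-k$, so $t_0=r^2$ and $t=2r^2/(\omega+1)$. By
antisymmetry, each value $\mathsf s$ of $\tau_{ij}\psi$ is a singlet in the spins
$i,j$. Hence $(\sigma_i\cdot n)(\sigma_j\cdot n)\mathsf s=-\mathsf s$ for every
unit vector $n$. It follows that
\[
 U^*(\alpha_i^\perp\cdot\alpha_j^\perp)U_0\mathsf s
 =-\frac{(\sigma_i\cdot k)(\sigma_j\cdot k)\,\sigma_i^\perp\cdot\sigma_j^\perp}
 {2\omega(\omega+1)}\,\mathsf s=-\frac{\omega-1}\omega\,\mathsf s .
\]
By \eqref{eq:wtilde},
\[
 U_\ev^*\widetilde w_a(k)U_0\mathsf s
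 =\frac{4\pi}{r^2}\cdot\frac{\omega+1+2g(\omega-1)}{2\omega}\,\mathsf s,\qquad
 U_0^*\widetilde w_a(k)U_0\mathsf s=\frac{4\pi}{r^2}\,\mathsf s .
\]
Therefore $\ip{\mathsf s,M_a^0\mathsf s}=-\mathcal L(h)|\mathsf s|^2$, where
\begin{align*}
 h&=\frac{(\omega+1)\bigl(\omega+1+2g(\omega-1)\bigr)^2}{\omega^2}\\
 &=\Bigl(\omega+3+\frac3\omega+\frac1{\omega^2}\Bigr)
 +4g\Bigl(\omega+1-\frac1\omega-\frac1{\omega^2}\Bigr)
 +4g^2\Bigl(\omega-1-\frac1\omega+\frac1{\omega^2}\Bigr).
\end{align*}
By \eqref{eq:L}, $-\mathcal L(h)=\gamma_g$. Insert the results of Steps~4 and~5
into \eqref{eq:contact-sum} to conclude.
\end{proof}

\section{The expansion in a general picture}\label{sec:general}

We now project the trial state onto $\Ran\Pi$. To leading order this adds
components in which exactly one electron has negative free energy. We first
identify these components, and then compute their energy with the contact
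formula.

Write $v_j=v_*(x_j)$ and
\[
 \DD=\sum_j(D_j-c^2)+W,\qquad W=\cV-\sum_jv_j .
\]
The first sum commutes with $\Pi$. Let $Y$ be any of $\cV$, $W$, and $v_j$, and
put $F^Y=YU_0\psi$. This function is even. It is a linear combination of the
$F_a$ plus a function bounded in $H^2$. By Lemma~\ref{lem:mult} and
\eqref{eq:trial-bounds},
\begin{equation}\label{eq:FY}
 \|F^Y\|_{1/2-\eps}\lesssim1,\qquad
 \|YU\varphi-F^Y\|_{1/2-\eps}+\|YU\psi-F^Y\|_{1/2-\eps}\lesssim c^{-1}.
\end{equation}
The symbol of $\Pi_{\{j\}}$ is a bounded Lipschitz function of $\kappa$ which
annihilates even spinors at $\kappa=0$. Hence
\begin{equation}\label{eq:sector}
 \|\Pi_{\{j\}}F^Y\|_{1/2-\eps-r}\lesssim c^{-r},\qquad0\leq r\leq1 .
\end{equation}

\subsection{The negative-energy components}

Define
\[
 \theta_j=(|D_{0,j}|+c^2)^{-1}\Lambda_j^-v_jU\psi
 =(|D_{0,j}|+c^2)^{-1}\Pi_{\{j\}}v_jU\psi .
\]

\begin{lemma}\label{lem:theta}
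We have $\|\theta_j\|_{1/2}\lesssim c^{-2+\eps}$ and
$\|K_jU\varphi-\theta_j\|_{1/2}\lesssim c^{-3+\eps}$.
\end{lemma}

\begin{proof}
Since $\|K_jU\chi\|_{1/2}\lesssim c^{-3+\eps}$, we may replace $\varphi$ by
$\psi$. All one-electron operators below act on electron $j$, and we drop the
index. For $\Psi=\Lambda^+\Psi\in H^1$ put
\[
 \theta=(|D_0|+c^2)^{-1}\Lambda^-v_*\Psi,\qquad
 \Psi_1=(|D_0|-c^2)\Psi+\Lambda^+v_*\Psi .
\]
Then $(D-c^2)(\Psi+\theta)=\Psi_1+v_*\theta$. Apply $1-\Lambda=\Lambda^--K$ and
use $\Lambda^-\Psi=\Lambda^-\Psi_1=0$. This gives
\begin{equation}\label{eq:sylvester}
 K\Psi-\theta=-K\theta-e,\qquad
 e=(D-c^2)^{-1}(1-\Lambda)(v_*\theta-K\Psi_1).
\end{equation}
The operator $|D_0|(D-c^2)^{-1}(1-\Lambda)$ is uniformly bounded. Therefore
\begin{equation}\label{eq:theta-e}
 \||D_0|\theta\|\leq\|\Lambda^-v_*\Psi\|,\qquad
 \||D_0|e\|\lesssim c^{-1}\|\Lambda^-v_*\Psi\|+\|K\Psi_1\| .
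\end{equation}

First take $\Psi=U\psi$, so that $\theta=\theta_j$. By \eqref{eq:FY} and
\eqref{eq:sector}, $\|\Lambda^-v_*\Psi\|\lesssim c^{-1/2+\eps}$. Also
$\|\Psi_1\|_{1/2-\eps}\lesssim1$, so Lemma~\ref{lem:K} gives
$\|K\Psi_1\|\lesssim c^{-3/2+\eps}$. As $\ip{p_j}^{1/2}\leq c^{-3/2}|D_0|$,
\eqref{eq:theta-e} yields
\[
 \|\ip{p_j}^{1/2}\theta_j\|\lesssim c^{-2+\eps},\qquad
 \|\ip{p_j}^{1/2}e\|\lesssim c^{-3+\eps}.
\]

Next let $p'=(p_l)_{l\neq j}$. The multiplier $\ip{p'}^{1/2}$ commutes with all
operators in \eqref{eq:sylvester}. We apply \eqref{eq:theta-e} to
$\Psi=\ip{p'}^{1/2}U\psi$, which is bounded in $H^{2-\eps}$. Now
$\|v_*\Psi\|\lesssim1$. Moreover $\|\Psi_1\|\lesssim c^\eps$, because
$|D_0|-c^2\leq c^\eps|p_j|^{2-\eps}$. Since $|D_0|\geq c^2$, the functions
$\theta_j$ and $e$ of the first case satisfy
\[
 \|\ip{p'}^{1/2}\theta_j\|\lesssim c^{-2},\qquad
 \|\ip{p'}^{1/2}e\|\lesssim c^{-3+\eps}.
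\]
Thus $\|\theta_j\|_{1/2}\lesssim c^{-2+\eps}$ and
$\|e\|_{1/2}\lesssim c^{-3+\eps}$. Finally,
$\|K\theta_j\|_{1/2}\lesssim c^{-3+\eps}$ by Lemma~\ref{lem:K}.
\end{proof}

\subsection{The projected trial state}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
We apply Lemma~\ref{lem:ritz} to the antisymmetric function
\[
 J\psi=\Pi U\varphi=U\varphi+\Omega,\qquad\Omega=-(1-\Pi)U\varphi .
\]

\emph{Step 1. Structure of $\Omega$.}
Expanding $\Pi=\prod_j(\Lambda_j^++K_j)$ gives
$\Omega=\sum_{S\neq\varnothing}\prod_{j\in S}K_j\,U\varphi$. The identity
$\Lambda^2=\Lambda$ implies $\Lambda^+K\Lambda^+=-\Lambda^+K^2\Lambda^+$. We can
therefore write
\[
 \Omega=\sum_j\Omega_j+\Omega',\qquad
 \Omega_j=\Lambda_j^-K_jU\varphi\in\Ran\Pi_{\{j\}},
\]
where each term of $\Omega'$ contains at least two factors $K$. By
Lemmas~\ref{lem:K} and~\ref{lem:theta},
\begin{equation}\label{eq:Omega}
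 \|\Omega\|_{1/2}\lesssim c^{-2+\eps},\qquad
 \|\Omega_j-\theta_j\|_{1/2}\lesssim c^{-3+\eps},\qquad
 \|\Omega'\|_{-1/2+\eps}\lesssim c^{-4+2\eps}.
\end{equation}
The last bound is obtained by interpolating between
$\|\Omega'\|_{1/2}\lesssim c^{-3+\eps}$ and
$\|\Omega'\|_{-1/2}\lesssim c^{-4+\eps}$. The first condition in \eqref{eq:ritz}
follows from \eqref{eq:trial-bounds} and \eqref{eq:Omega}.

\emph{Step 2. The residual.}
Let $\Xi$ belong to the form domain of $H_c$. Since $\Pi\Omega=0$ and $\Pi$
commutes with $\DD-W$,
\begin{equation}\label{eq:residual}
 \ip{\Xi,(\DD-E)J\psi}=\ip{\Xi,U\rho}
 +\ip{\Xi,(1-\Pi_\varnothing)\cV U\varphi}+\ip{\Xi,W\Omega}.
\end{equation}
The first and third terms are $O(c^{-2+\eps})\|\Xi\|_{1/2}$. In the second, write
$1-\Pi_\varnothing=\sum_{S\ne\varnothing}\Pi_S$. The identity
$\Lambda^-\Lambda=\Lambda^-K$ gives
$\|\Pi_S\Xi\|_{1/2}\lesssim c^{-|S|}\|\Xi\|_{1/2}$, which suffices when
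$|S|\geq2$. When $|S|=1$ we also use
\begin{equation}\label{eq:one-sector}
 \|\Pi_{\{j\}}YU\varphi\|_{-1/2}\lesssim c^{-1+\eps},
\end{equation}
a consequence of \eqref{eq:FY} and \eqref{eq:sector}. This proves the second
condition in \eqref{eq:ritz}.

\emph{Step 3. The energy.}
Take $\Xi=U\varphi+\Omega$ in \eqref{eq:residual}. The terms $\ip{\Omega,U\rho}$
and $\ip{\Omega,W\Omega}$ are $O(c^{-4+2\eps})$. So are the terms containing
$\Omega'$, because $YU\varphi$ is bounded in $H^{1/2-\eps}$. By \eqref{eq:Omega}
and \eqref{eq:one-sector}, each $\Omega_j$ may be replaced by $\theta_j$ with the
same error. Hence
\[
 \mathfrak a(\psi)=\ip{\varphi,\rho}
 +\sum_j\bigl(\ip{\theta_j,\cV U\varphi}+\ip{WU\varphi,\theta_j}\bigr)
 +O(c^{-4+2\eps}).
\]
Now replace $v_jU\psi$, $\cV U\varphi$, and $WU\varphi$ by $F^{v_j}$, $F^\cV$,
and $F^W$. The factor $(|D_{0,j}|+c^2)^{-1}$ is at most $c^{-2}$. By
\eqref{eq:FY}, and by \eqref{eq:sector} with $r=1-2\eps$, the error is again
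$O(c^{-4+2\eps})$. Let $N^j(\kappa)$ be the compression to even spinors of
$(\ip{\kappa_j}+1)^{-1}\Pi_{\{j\}}(\kappa)$. We have shown that
\[
 \mathfrak a(\psi)=\ip{\varphi,\rho}
 +c^{-2}\sum_j\bigl(\ip{F^{v_j},N^j(p/c)F^\cV}+\ip{F^W,N^j(p/c)F^{v_j}}\bigr)
 +O(c^{-4+2\eps}).
\]

\emph{Step 4. The contact term.}
The symbol $N^j$ is bounded together with its first two derivatives. It is
nonnegative and vanishes at the origin, so it is admissible. By
\eqref{eq:regular-pairing}, the terms containing $v_0$ are negligible. By
Proposition~\ref{prop:contact}, only the labels $a=(j,\nu)$ contribute to the
$j$th summand. For such a label, \eqref{eq:radial} gives
\[
 N^j_a=8\int_0^\infty\frac1{r^2}\cdot\frac{\omega-1}{2\omega}\cdot
 \frac{\dd r}{\omega+1}
 =4\int_0^\infty\frac{\dd r}{\omega(\omega+1)^2}=\frac43 .
\]
The coefficients of $F_a$ in $F^{v_j}$, $F^\cV$, and $F^W$ are $-Z_\nu^*$,
$-Z_\nu$, and $Z_\nu^*-Z_\nu$. Proposition~\ref{prop:free} and the identity
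\[
 -Z_\nu^2+Z_\nu^*Z_\nu+(Z_\nu-Z_\nu^*)Z_\nu^*=-(Z_\nu-Z_\nu^*)^2
\]
now yield $\mathfrak a(\psi)=c^{-2}\fb(\psi)+c^{-3}\fc(\psi)+O(c^{-4+2\eps})$,
uniformly on the unit sphere of $\cE$. Since $\eps$ can be taken arbitrarily
small, Lemma~\ref{lem:ritz} proves Part~(iii). Part~(ii) follows from the
min--max principle on $\cE$.
\end{proof}

\section{Sharpness for a two-electron atom}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
For $Z_1>1$, the operator \eqref{eq:H} on $L^2(\R^6)$ has a ground state $\psi_0$
below its essential spectrum \cite{Zhislin}. This state is simple and symmetric,
and it has a continuous, strictly positive representative
\cite[Theorems~C.1.1 and~C.1.3]{Simon}. The ground state in $\cH$ is therefore
simple, and it is the product of $\psi_0$ with the spin singlet. In particular,
\[
 \|\tau_{12}\psi\|^2=\int_{\R^3}\psi_0(x,x)^2\dd x>0 .
\]
The nuclear part of $\fc$ vanishes in the Furry picture. Moreover,
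$\gamma_0=-5/3-\pi/2$ and $\gamma_1=19/3-\pi/2$ are both nonzero. The assertion
follows from \eqref{eq:main} with $m=1$.
\end{proof}

\section{Concluding remarks}

The discrete levels of a no-pair atom or molecule are given by the Breit--Pauli
rule up to an error $O(c^{-3})$, and this error is described by a contact form.
The coefficients of that form are one-dimensional integrals which do not depend
on $N$ or on the geometry. Two facts explain this. At frequencies of order $c$,
different collision directions occupy disjoint cones. On each cone the Coulomb
source depends, to leading order, only on the trace of the wave function.
Multiple coalescences never have to be analyzed separately.

The theorem concerns a fixed system, and we have not tracked the dependence of
the constants on $N$ or on the charges. In quantum electrodynamics, radiative,
retardation, and pair corrections also enter at order $c^{-3}$, so $\fc$ is only
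the no-pair part of that coefficient.

Two questions remain open. The first is the exact size of the remainder in
\eqref{eq:main}. A formal calculation with the next term of the cusp tail
suggests $c^{-4}\log c$, and a proof would need an endpoint form of
Lemma~\ref{lem:freeze}. The second concerns the unprojected Dirac--Coulomb
operator, whose levels are expected to become resonances. The min--max arguments
used here do not apply to it.

\end{document}
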